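\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Pres}{\textup{Pres}}
\newcommand{\Cons}{\textup{Cons}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Th}{\mathit{Th}}
\newcommand{\En}{\mathsf{Energy}}
\newcommand{\Trim}{\mathsf{Trim}}
\newcommand{\zug}[1]{\langle #1\rangle}

\title{A Short Proof for Mean-Payoff and Energy\\ Discrete-Bidding Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

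\begin{document}
\maketitle

\begin{abstract}
In a discrete-bidding game, two players with integer budgets bid for each move of a token on a graph. For mean-payoff and energy objectives, Avni and Sadhukhan showed that threshold budgets exist, satisfy an average property, and are attained by positional budget-agnostic strategies, and that finding them is in NP and coNP even when the total budget is written in binary. We give a short proof of all of these results. Replacing each bidding by a descending auction makes the game turn-based, so both players have positional winning strategies. Any such strategy can be cut down to the two lowest winning budgets at each vertex, and what remains is a certificate that can be checked in polynomial time. The proof treats the two players together and uses no earlier result on bidding games.
\end{abstract}

\section{Introduction}

In a \emph{graph game}, two players move a token along the edges of a graph, and the resulting infinite path decides who wins. In a \emph{bidding game}~\cite{LLPU96,LLPSU99}, each move is sold at auction: the players submit sealed bids, and the winner pays the loser and chooses the edge. Under \emph{discrete} bidding~\cite{DP10}, money comes in indivisible coins, as it does in applications.

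We consider weighted graphs with two closely related objectives. In an \emph{energy} game, one player tries to keep the accumulated weight from dropping below zero. In a \emph{mean-payoff} game, she tries to keep the long-run average weight non-negative. The \emph{threshold budget} of a vertex is the least budget with which she can succeed from it. The number $k$ of coins is written in binary, so the game has exponentially many configurations, and this is the main obstacle to finding thresholds.

\paragraph*{Previous results}
Develin and Payne~\cite{DP10} showed that thresholds exist in reachability discrete-bidding games and satisfy a discrete \emph{average property}. Determinacy for infinite-duration objectives was proved in~\cite{AAH21} by analyzing the matrix of bidding outcomes. That method was developed for general concurrent games in~\cite{BBR21} and for multi-player bidding games in~\cite{AM26}. It does not produce succinct strategies.

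Avni and Sadhukhan obtained succinct strategies, and with them membership in NP and coNP, first for parity objectives~\cite{AS25} and then for mean-payoff and energy objectives~\cite{AS26}. We know of no other proof of the latter result.

\paragraph*{Our results}
We give a new proof of the theorems of~\cite{AS26}.
\begin{itemize}
\item Every configuration has an \emph{energy threshold}, and it is finite exactly when a non-negative payoff can be guaranteed (Thm.~\ref{thm:energy}).
\item Threshold budgets exist and satisfy the average property (Cor.~\ref{cor:thresholds} and Thm.~\ref{thm:average}).
\item Both players have winning strategies that are positional and \emph{budget agnostic}, meaning that they ignore coins in excess of the threshold (Thm.~\ref{thm:agnostic}).
\item Finding threshold budgets is in NP and coNP for $k$ in binary (Thm.~\ref{thm:main}).
\end{itemize}
The only outside ingredients are two classical facts on turn-based games and an algorithm for the minimum cycle mean of a graph.

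\paragraph*{Comparison with previous works}
The proof in~\cite{AS26} runs value iteration on finite-duration games, establishes the average property by a case analysis, and derives bids from it. It then shows, by a separate argument for each player, that these bids agree with those of the value-iteration strategies. Finally, it verifies a guessed threshold function by simulations between the bidding game and two auxiliary turn-based games.

Two observations remove these steps. First, a sealed bidding can be replaced by a descending auction, which is a turn-based game (Lem.~\ref{lem:auction}). This gives determinacy and positional strategies for both players. Second, there is no need to know \emph{which} bids a winning strategy makes. Take any positional winning strategy, and play it as if the excess coins were absent. The number of excess coins never decreases, so every cycle of the new strategy is a shifted cycle of the old one (Lem.~\ref{lem:sound}). The average property plays no part in the complexity bound, and we obtain it separately in a few lines.

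Several ideas are borrowed. The equivalence of descending and sealed first-price auctions is due to Vickrey~\cite{Vic61}, though we have not seen it used for games on graphs. Monotonicity in the budget, the trick of ignoring an extra coin, and the bid in the proof of Thm.~\ref{thm:average} come from~\cite{DP10}. Keeping two budgets per vertex, tracking \emph{spare change}, and the symmetry of the average property between the players come from~\cite{AS25,AS26}. Our contribution is to apply the spare-change argument to an arbitrary positional strategy, together with short direct proofs of the facts that this requires.

\section{Preliminaries}

\paragraph*{Bidding games}
A game is $\G=\zug{V,E,k,w}$. Here $\zug{V,E}$ is a finite directed graph in which each vertex $v$ has a nonempty set $N(v)$ of successors, $k\in\Nat$ is the total budget, and $w:E\to\{-W,\dots,W\}$ assigns integer weights. All numbers are written in binary.

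Ties are broken by an \emph{advantage}, which one player holds and may attach to a bid. In~\cite{DP10,AS26} it is marked by a star, and budgets and bids range over $0<0^*<1<1^*<\dots<k^*$. We write $2x$ for $x$ and $2x+1$ for $x^*$, and we set $K=2k+1$. The operators $\oplus$ and $\ominus$ of~\cite{AS26} then become $+$ and $-$, and the rules read as follows.
\begin{itemize}
\item The two budgets are non-negative integers with sum $K$. The player whose budget is odd holds the advantage.
\item A bid $b$ is \emph{legal} for budget $B$ if $0\le b\le B$, and $b$ is even whenever $B$ is even. An \emph{action} at $v$ is a pair $\zug{b,u}$ of a legal bid and a vertex $u\in N(v)$.
\item The players choose actions simultaneously. The larger bid \emph{beats} the smaller, and a tie is won by the player whose budget is even. The winner pays her bid to the loser and moves the token to the vertex she chose.
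\end{itemize}

A \emph{configuration} consists of a vertex and the two budgets, and there are $n=|V|(K+1)$ of them. We write a configuration as $\zug{v,B}$, where $B$ is the budget of the player under discussion. For her opponent, the same configuration is $\zug{v,K-B}$.

An \emph{outcome} of an action is a configuration to which it leads against some action of the opponent. The outcomes of $\zug{b,u}$ at $\zug{v,B}$ are
\begin{equation}\label{eq:outcomes}
\zug{u,B-b}\qquad\text{and}\qquad \zug{u',B+b'},
\end{equation}
where $u'$ ranges over $N(v)$ and $b'$ over the opponent's legal bids that beat $b$. The first of these is always an outcome: against $\zug{0,u}$, either $b$ wins, or $b=0$ and nothing is paid.

A \emph{play} is an infinite sequence of configurations that obeys the rules, and a \emph{history} is a finite one. A \emph{strategy} assigns an action to each history. It is \emph{positional} if the action depends only on the last configuration. A play or history is \emph{consistent} with a strategy if each step leads to an outcome of the prescribed action.

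\paragraph*{Mean-payoff and energy objectives}
The players are the preserver \Pres{} and the consumer \Cons. In mean-payoff games they are also called Max and Min. The \emph{weight} of a history is the sum of the weights of the edges it traverses. Given an initial energy $M$, \Pres{} \emph{$M$-wins} a play if every prefix has weight at least $-M$, and otherwise \Cons{} $M$-wins it. A player $M$-wins from a configuration if she has a strategy such that she $M$-wins every consistent play from there. The \emph{payoff} of a play is $\liminf_{m} S_m/m$, where $S_m$ is the weight of its first $m$ steps. \Pres{} wants a non-negative payoff and \Cons{} a negative one.

A \emph{cycle} is a history with at least one step that ends in the configuration where it starts. It is \emph{good} for \Pres{} if its weight is non-negative, and good for \Cons{} if its weight is negative.

\begin{definition}[Good strategies]
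A positional strategy of player $P$ is \emph{good on} a set $R$ of configurations if every consistent step from $R$ stays in $R$, and every consistent cycle in $R$ is good for $P$.
\end{definition}

\paragraph*{Turn-based games}
A turn-based game is a finite directed graph with integer weights and no dead ends. Each of its \emph{positions} is owned by one player, who chooses the next edge there. The notions above carry over with positions in place of configurations. We use two classical facts.

\begin{fact}[Determinacy of open games~\cite{GS53}]\label{fact:open}
For every position of a turn-based game and every $M$, one of the players $M$-wins from that position.
\end{fact}

\begin{fact}[Positional determinacy~\cite{EM79,GKK88,BSV04}]\label{fact:pos}
The positions of a turn-based game can be partitioned into sets $X_\Pres$ and $X_\Cons$ such that each player $P$ has a positional strategy that is good on $X_P$.
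\end{fact}

In Fact~\ref{fact:pos}, $X_\Pres$ consists of the positions of non-negative mean-payoff value, and the strategies are positional ones that are optimal from all positions.

\section{Existence of Energy Thresholds via Descending Auctions}

In this section we turn $\G$ into a turn-based game $\D$ and read off determinacy. The game $\D$ is exponentially large, and it is used only in the analysis.

\subsection{From sealed bids to descending auctions}

Intuitively, an auctioneer calls out the possible bids from strongest to weakest, until the owner of the current bid accepts it.

For a configuration $c$ with vertex $v$, list the legal bids of both players, each labeled with its owner, by decreasing amount. Between equal amounts, put the player with the even budget first. Of two opposing bids, the one listed earlier thus beats the other. The final entry is the bid $0$ of the advantage holder, which never wins, and we delete it. The list now ends with the other player's bid $0$.

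The positions of $\D$ are the pairs $\zug{c,\beta}$ with $\beta$ in the list of $c$, and we identify $c$ with its first position. The owner of $\beta$ owns $\zug{c,\beta}$ and has the following moves.
\begin{itemize}
\item \emph{Accept} and choose $u\in N(v)$. This edge has weight $w(v,u)$. It leads to the configuration in which the token is on $u$ and $\beta$ has been paid.
\item \emph{Decline}, unless $\beta$ is last in the list. This edge has weight $0$ and leads to the next position of $c$.
\end{itemize}

In a step of $\G$, the change in the budgets identifies the winning entry of the list. Hence every history or play of $\G$ has a unique \emph{lift} to $\D$. The lift traverses the same weights, with zeros inserted.

\begin{lemma}\label{lem:auction}
For every strategy $f$ in $\D$, the same player has a strategy $\sigma$ in $\G$ such that the lift of every history consistent with $\sigma$ is consistent with $f$. If $f$ is positional, so is $\sigma$.
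\end{lemma}

\begin{proof}
Let $h$ be a history that ends in $c$. Starting from the lift of $h$, follow $f$ down the list of $c$, pretending that the opponent always declines. If $f$ accepts a bid $b$ and chooses $u$, set $\sigma(h)=\zug{b,u}$. If $f$ never accepts, then the player does not own the last position, so she holds the advantage. In this case $\sigma$ bids $0$, which loses to every bid, and names a fixed successor. For positional $f$, this action depends only on $c$.

Whatever the opponent does, the winning bid is either the one that $f$ accepts, or a bid of the opponent that is reached before $f$ accepts. So the lift of the next step is consistent with $f$.
\end{proof}

\subsection{Energy thresholds and payoffs}

\begin{lemma}\label{lem:good}
Consider a play that starts in $R$ and is consistent with a strategy of $P$ that is good on $R$. If $P=\Pres$, then she $nW$-wins the play and its payoff is non-negative. If $P=\Cons$, then he $M$-wins the play for every $M$ and its payoff is negative.
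\end{lemma}

\begin{proof}
The first $m$ steps decompose into simple cycles and one simple path, each with at most $n$ steps. There are at least $m/n-1$ cycles, and all are good for $P$. Hence $S_m\ge -nW$ if $P=\Pres$, and $S_m\le nW+1-m/n$ if $P=\Cons$.
\end{proof}

\begin{definition}[Energy thresholds]
Let $\En(c)$ be the least $M\in\Nat$ such that \Pres{} $M$-wins from $c$, or $\infty$ if there is none. Let $R_\Pres$ be the set of configurations with $\En(c)<\infty$, and let $R_\Cons$ be its complement.
\end{definition}

\begin{theorem}\label{thm:energy}
\Cons{} $M$-wins from $c$ for every $M<\En(c)$. Each player $P$ has a positional strategy that is good on $R_P$. In particular, \Pres{} can guarantee a non-negative payoff from $R_\Pres$, and \Cons{} a negative payoff from $R_\Cons$.
\end{theorem}

\begin{proof}
Inserting zeros does not change who $M$-wins a play. By Fact~\ref{fact:open} and Lem.~\ref{lem:auction}, one of the players therefore $M$-wins from $c$ in $\G$. This is the first claim.

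Now apply Fact~\ref{fact:pos} to $\D$. A cycle of $\G$ lifts to a cycle of the same weight, so Lem.~\ref{lem:auction} gives each player $P$ a positional strategy in $\G$ that is good on the configurations in $X_P$. By Lem.~\ref{lem:good}, these configurations lie in $R_P$. Since $X_\Pres$ and $X_\Cons$ cover all configurations, they are exactly $R_P$. The claim on payoffs also follows from Lem.~\ref{lem:good}.
\end{proof}

\section{On the Structure of Threshold Budgets}

We first show that more money never hurts. The reason is that two strategies can be played against each other even when their budgets add up to less than $K$.

\begin{lemma}\label{lem:couple}
Call the players $1$ and $2$, and let $\sigma_1,\sigma_2$ be their strategies. Let $v\in V$ and $B_1+B_2\le K$. There are two plays that traverse the same path from $v$, such that the $i$-th play is consistent with $\sigma_i$ and starts with Player~$i$ holding $B_i$.
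\end{lemma}

\begin{proof}
We build both plays step by step, writing $B_i$ for the current budget of Player~$i$ in the $i$-th play. We maintain that the plays are at the same vertex and that $B_1+B_2\le K$. Let $\zug{b_i,u_i}$ be the next action of $\sigma_i$.

If $B_1+B_2=K$, the plays are in the same configuration. Extend both by playing the two actions against each other.

Otherwise $B_1+B_2\le K-1$, and by symmetry we may assume $b_1\ge b_2$. Extend the first play by the outcome $\zug{u_1,B_1-b_1}$ of~\eqref{eq:outcomes}. In the second play, the opponent of Player~2 holds $K-B_2\ge B_1+1\ge b_2+1$. Let him bid $b_2+1$ if this is legal. If it is not, then his budget and $b_2$ are both even, and he bids $b_2$ and wins the tie. In both cases he wins, and we let him move to $u_1$. The sum $B_1+B_2$ grows by at most $b_2+1-b_1\le1$.
\end{proof}

\begin{definition}[Threshold budgets]
For a player $P$, let $\Th_P(v)$ be the least budget $B$ of $P$ with $\zug{v,B}\in R_P$, or $K+1$ if there is none. We write $\Th$ for $\Th_\Pres$.
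\end{definition}

\begin{corollary}\label{cor:thresholds}
$\En(v,B)$ is non-increasing in the budget $B$ of \Pres. Consequently, for both players, $\zug{v,B}\in R_P$ iff $B\ge\Th_P(v)$, and
\begin{equation}\label{eq:dual}
\Th_\Pres(v)+\Th_\Cons(v)=K+1.
\end{equation}
\end{corollary}

\begin{proof}
Suppose that $B\le B'$ and $M=\En(v,B)<\En(v,B')$. Then \Pres{} $M$-wins from $v$ with budget $B$, and by Thm.~\ref{thm:energy}, \Cons{} $M$-wins from $v$ with budget $K-B'$. These budgets sum to at most $K$, so Lem.~\ref{lem:couple} gives a path that both players $M$-win, which is impossible. The rest follows because $R_\Cons$ is the complement of $R_\Pres$.
\end{proof}

The remainder of this section is not needed for the complexity bound.

\begin{definition}[Average property]
A function $T:V\to\{0,\dots,K+1\}$ has the \emph{average property} if, for every $v$,
\[
T(v)=\lceil T^-/2\rceil+\lfloor T^+/2\rfloor,\qquad\text{where } T^-=\min_{u\in N(v)}T(u)\text{ and }T^+=\max_{u\in N(v)}T(u).
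\]
\end{definition}

This is the definition of~\cite{DP10,AS26} in our units. Indeed, the cases of that definition give $\lfloor T^-/2\rfloor+\lfloor T^+/2\rfloor$ when $T^-$ is even, and one more when $T^-$ is odd.

\begin{theorem}\label{thm:average}
Both $\Th_\Pres$ and $\Th_\Cons$ have the average property.
\end{theorem}

\begin{proof}
Fix $v$ and a player $P$. With $T=\Th_P$, put $p=\lceil T^-/2\rceil$, $q=\lfloor T^+/2\rfloor$, and $B=p+q$. By~\eqref{eq:dual}, the corresponding numbers for the opponent are $k+1-q$, $k+1-p$, and $K+1-B$. So, again by~\eqref{eq:dual}, it suffices to prove $\Th_P(v)\le B$ for both players. We may assume $B\le K$.

We give an action at $\zug{v,B}$ all of whose outcomes lie in $R_P$. Then $\zug{v,B}\in R_P$, since otherwise the opponent's good strategy would keep the play outside $R_P$.

If $p>q$, then $T^-=T^+=2q+1=B$, and $P$ bids $0$, so her budget cannot drop. Otherwise she bids $b=q-p$ and names a successor that attains $T^-$. The bid has the parity of $B$, so it is legal and cannot lose by a tie. If she wins, she keeps $B-b=2p\ge T^-$. If she loses, she holds at least $B+b+1=2q+1\ge T^+$.
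\end{proof}

\section{Constructing Budget-Agnostic Strategies for Both Players}

Fix a player $P$ and a function $T:V\to\{0,\dots,K+1\}$, and let $R_T=\{\zug{v,B}: T(v)\le B\le K\}$. The \emph{spare change} of $\zug{v,B}\in R_T$ is
\[
s=\big\lfloor (B-T(v))/2\big\rfloor\in\{0,\dots,k\},
\]
and we put $\Trim(v,B)=B-2s$. This is the member of $\{T(v),T(v)+1\}$ that has the parity of $B$. A configuration in $R_T$ with no spare change is a \emph{base configuration}. There are at most $2|V|$ of them.

A positional strategy $\sigma$ of $P$ is \emph{budget agnostic} if $\sigma(v,B)=\sigma(v,\Trim(v,B))$ throughout $R_P$, where $\Trim$ is taken with respect to $T=\Th_P$.

\begin{definition}[Certificates]\label{def:cert}
A \emph{certificate} for $P$ is a pair $\zug{T,\alpha}$, where $\alpha$ assigns an action of $P$ to each base configuration, such that:
\begin{enumerate}
\item[(C1)] for every base configuration $c$, all outcomes of $\alpha(c)$ lie in $R_T$;
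\item[(C2)] every cycle of base configurations that is consistent with $\alpha$ is good for $P$.
\end{enumerate}
We extend $\alpha$ to $R_T$ by $\hat\alpha(v,B)=\alpha(v,\Trim(v,B))$. This action is legal, because $B$ is at least $\Trim(v,B)$ and has the same parity.
\end{definition}

\begin{lemma}[Completeness]\label{lem:complete}
Let $\sigma$ be a strategy of $P$ that is good on $R_P$. Then $\Th_P$, together with the restriction of $\sigma$ to base configurations, is a certificate.
\end{lemma}

\begin{proof}
For $T=\Th_P$ we have $R_T=R_P$ by Cor.~\ref{cor:thresholds}. So (C1) and (C2) are special cases of the two conditions that make $\sigma$ good.
\end{proof}

The next lemma is the core of the proof.

\begin{lemma}[Soundness]\label{lem:sound}
If $\zug{T,\alpha}$ is a certificate for $P$, then $\hat\alpha$ is good on $R_T$. In particular, $T\ge\Th_P$.
\end{lemma}

\begin{proof}
Let $\zug{v,B}\in R_T$ have spare change $s$, and let $\zug{u,C}$ be an outcome of $\hat\alpha(v,B)$. Replay this step after transferring $2s$ from $P$ to her opponent. His budget has not dropped and the parities are unchanged, so his action is still legal, and the same bid wins. Hence
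\begin{equation}\label{eq:shift}
\zug{u,C-2s}\text{ is an outcome of }\alpha(v,B-2s).
\end{equation}
By (C1), $C-2s\ge T(u)$. Thus $\zug{u,C}$ lies in $R_T$ and has spare change at least $s$.

Since the spare change never decreases, it has a constant value $s$ along any cycle in $R_T$ that is consistent with $\hat\alpha$. Subtract $2s$ from all of $P$'s budgets on the cycle. By~\eqref{eq:shift}, the result is a cycle of base configurations that is consistent with $\alpha$. It has the same weight, and it is good by (C2).

Finally, Lem.~\ref{lem:good} gives $R_T\subseteq R_P$, that is, $T\ge\Th_P$.
\end{proof}

\begin{theorem}\label{thm:agnostic}
Each player $P$ has a positional budget-agnostic strategy that is good on $R_P$, and hence wins there in the sense of Lem.~\ref{lem:good}. The strategy of \Pres{} can be chosen so that it $(k+1)M_0$-wins from all of $R_\Pres$, where $M_0=\max\{\En(v,\Th(v)):\Th(v)\le K\}$.
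\end{theorem}

\begin{proof}
The first claim follows from Thm.~\ref{thm:energy} and Lem.~\ref{lem:complete} and~\ref{lem:sound}.

For the bound, we start from a particular good strategy. For $c\in R_\Pres$, let $\sigma(c)$ be the first action of a strategy that $\En(c)$-wins from $c$. The continuation of that strategy shows that an outcome $c'$, reached along an edge $e$, satisfies $\En(c')\le\En(c)+w(e)$. Summing, a history from $c$ to $c'$ that is consistent with $\sigma$ has weight at least $\En(c')-\En(c)$. So $\sigma$ is good on $R_\Pres$. Moreover, by Cor.~\ref{cor:thresholds}, such a history has weight at least $-M_0$.

Let $\alpha$ be the restriction of $\sigma$ to base configurations. Cut a history consistent with $\hat\alpha$ after each step that increases the spare change. There are at most $k+1$ pieces. By~\eqref{eq:shift}, each is a shifted copy of a history consistent with $\sigma$, so the total weight is at least $-(k+1)M_0$.
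\end{proof}

\begin{example}\label{ex:cert}
Consider the following game from~\cite{AS26}, with $k=5$. The edges are $v_1\to v_2$ and $v_2\to t$ of weight $2$, $v_2\to v_1$ of weight $-3$, and a loop of weight $0$ on $t$. Take $T\equiv0$. Let \Pres{} bid $1$ at $\zug{v_2,1}$ and $0$ at the other base configurations, and let her move from $v_2$ to $t$. Condition (C1) is trivial. The consistent steps between base configurations outside $t$ are
\[
\zug{v_1,0}\to\zug{v_2,0}\to\zug{v_1,1}\to\zug{v_2,1}\qquad\text{and}\qquad\zug{v_1,0}\to\zug{v_2,1}.
\]
They form no cycle, and cycles at $t$ have weight $0$. So this is a certificate, and $\Th\equiv0$.
\end{example}

\begin{remark}[Why certificates list their bids]
In~\cite{AS26}, the bids are computed from the thresholds by a rule $\mathsf{bid}^{\Th}$. As stated in the arXiv version, this rule can lose. In Ex.~\ref{ex:cert} it bids $1$ at $\zug{v_1,1}$ and $0$ at $\zug{v_2,0}$, which lets \Cons{} repeat the cycle $\zug{v_1,1}\to\zug{v_2,0}\to\zug{v_1,1}$ of weight $-1$. \Pres{} must keep the advantage at $v_1$, a phenomenon already noted in~\cite{DP10}. We therefore do not reprove the intermediate lemmas of~\cite{AS26} that identify winning bids with this rule. Our proofs of the theorems do not depend on them.
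\end{remark}

\section{Verifying Threshold Budgets in NP and coNP}

\begin{problem}\label{prob}
The input is a game $\G$, a vertex $v$, and $\ell\in\{0,\dots,K\}$. The question is whether $\Th(v)\ge\ell$.
\end{problem}

By Thm.~\ref{thm:energy}, energy and mean-payoff objectives have the same thresholds, so the problem covers both. A rational target payoff $x/y$ with $y>0$ reduces to target $0$ by using the weights $yw-x$.

\begin{lemma}\label{lem:verify}
A pair $\zug{T,\alpha}$ has size polynomial in the input, and one can check in polynomial time whether it is a certificate for $P$.
\end{lemma}

\begin{proof}
The pair consists of $|V|$ numbers and at most $2|V|$ actions, whose legality is easy to check. An action $\zug{b,u}$ may have exponentially many outcomes, but in~\eqref{eq:outcomes} only the two smallest bids $b'$ matter, and these lie in $\{b,\dots,b+3\}$. Indeed, it suffices to test (C1) on $\zug{u,B-b}$ and on the outcomes of the smallest $b'$, if there is one. Once (C1) holds, every $b'$ beyond the two smallest gives $B+b'\ge T(u')+2$, which is not a base configuration.

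We can thus check (C1) and build the weighted graph of consistent steps between the at most $2|V|$ base configurations. For \Pres, (C2) says that every cycle mean in this graph is non-negative. For \Cons, it says that every cycle mean is negative. The minimum and maximum cycle means can be computed in polynomial time~\cite{Kar78}.
\end{proof}

\begin{theorem}\label{thm:main}
Prob.~\ref{prob} is in NP and in coNP, with the total budget and the weights given in binary.
\end{theorem}

\begin{proof}
Each player $P$ has a certificate with $T=\Th_P$, by Thm.~\ref{thm:energy} and Lem.~\ref{lem:complete}. Every certificate for $P$ has $T\ge\Th_P$, by Lem.~\ref{lem:sound}. Together with~\eqref{eq:dual}, this gives
\begin{align*}
\Th(v)\ge\ell&\iff\text{\Cons{} has a certificate with }T(v)\le K+1-\ell,\\
\Th(v)<\ell&\iff\text{\Pres{} has a certificate with }T(v)<\ell.
\end{align*}
Both conditions on the right are in NP by Lem.~\ref{lem:verify}.
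\end{proof}

\section{Discussion}

The argument separates the bidding from the objective. Lem.~\ref{lem:auction} and~\ref{lem:couple} do not mention the objective, and the proof of Lem.~\ref{lem:sound} shifts a cycle without changing its vertices. The same steps therefore give the NP and coNP bound of~\cite{AS25} for parity games. There, each position of $\D$ inherits the priority of its vertex, a cycle is good for the player who wins by repeating it, and positional determinacy of parity games~\cite{EJ91} replaces Fact~\ref{fact:pos}. Condition (C2) becomes a one-player parity check.

The proof shows that certificates exist, but finds them only through the exponentially large game $\D$. It leaves open whether threshold budgets can be computed in polynomial time when $k$ is given in binary.

\begin{thebibliography}{99}

\bibitem{AAH21}
M.~Aghajohari, G.~Avni, and T.~A. Henzinger.
Determinacy in discrete-bidding infinite-duration games.
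\emph{Logical Methods in Computer Science}, 17(1), 2021.

\bibitem{AM26}
G.~Avni and F.~Murra.
Multi-player discrete-bidding games; determinacy, equilibria, and complexity.
arXiv:2607.27456, 2026.

\bibitem{AS25}
G.~Avni and S.~Sadhukhan.
Computing threshold budgets in discrete-bidding games.
\emph{TheoretiCS}, article 5, 2025. arXiv:2210.02773.

\bibitem{AS26}
G.~Avni and S.~Sadhukhan.
Mean-payoff and energy discrete-bidding games.
In \emph{Proc.\ CSL 2026}, LIPIcs 363, article 32. arXiv:2509.00506.

\bibitem{BSV04}
H.~Bj\"orklund, S.~Sandberg, and S.~Vorobyov.
Memoryless determinacy of parity and mean payoff games: a simple proof.
\emph{Theoretical Computer Science}, 310:365--378, 2004.

\bibitem{BBR21}
B.~Bordais, P.~Bouyer, and S.~Le~Roux.
From local to global determinacy in concurrent graph games.
In \emph{Proc.\ FSTTCS 2021}. arXiv:2107.04081.

\bibitem{DP10}
M.~Develin and S.~Payne.
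Discrete bidding games.
\emph{Electronic Journal of Combinatorics}, 17(1):R85, 2010.

\bibitem{EM79}
A.~Ehrenfeucht and J.~Mycielski.
Positional strategies for mean payoff games.
\emph{International Journal of Game Theory}, 8:109--113, 1979.

\bibitem{EJ91}
E.~A. Emerson and C.~S. Jutla.
Tree automata, mu-calculus and determinacy.
In \emph{Proc.\ FOCS 1991}, pages 368--377.

\bibitem{GS53}
D.~Gale and F.~M. Stewart.
Infinite games with perfect information.
In \emph{Contributions to the Theory of Games II}, pages 245--266. Princeton University Press, 1953.

\bibitem{GKK88}
V.~A. Gurvich, A.~V. Karzanov, and L.~G. Khachiyan.
Cyclic games and an algorithm to find minimax cycle means in directed graphs.
\emph{USSR Computational Mathematics and Mathematical Physics}, 28(5):85--91, 1988.

\bibitem{Kar78}
R.~M. Karp.
A characterization of the minimum cycle mean in a digraph.
\emph{Discrete Mathematics}, 23(3):309--311, 1978.

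\bibitem{LLPSU99}
A.~J. Lazarus, D.~E. Loeb, J.~G. Propp, W.~R. Stromquist, and D.~H. Ullman.
Combinatorial games under auction play.
\emph{Games and Economic Behavior}, 27(2):229--264, 1999.

\bibitem{LLPU96}
A.~J. Lazarus, D.~E. Loeb, J.~G. Propp, and D.~Ullman.
Richman games.
In \emph{Games of No Chance}, pages 439--449. Cambridge University Press, 1996.

\bibitem{Vic61}
W.~Vickrey.
Counterspeculation, auctions, and competitive sealed tenders.
\emph{Journal of Finance}, 16(1):8--37, 1961.

\end{thebibliography}

\end{document}
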